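# The strong topological Rokhlin property: finite-index descent, finite extensions, and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Xu proved that the strong topological Rokhlin property (STRP) passes from a finite-index subgroup to a finitely generated overgroup. We prove the converse for all countable groups, so STRP is a commensurability invariant of finitely generated groups. In contrast, it is preserved in neither direction by central extensions with kernel $\mathbb Z/2$. We also show that every finitely generated group is a direct factor of a finitely generated group with STRP, and that the set of groups with STRP is $\mathbf\Pi^0_4$-complete. The last three results follow from a characterization of STRP for the groups $F_2\times F_2\times K$ in terms of the enumeration degree of the word problem of $K$.

## 1. Introduction

A countable group $G$ has *STRP* if the Polish space $\operatorname{Hom}(G,\operatorname{Homeo}(2^\omega))$ has a comeager conjugacy class.

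### Previous results

**Examples and permanence.** STRP holds for $\mathbb Z$ (Kechris–Rosendal [KR]), for finitely generated free groups (Kwiatkowska [Kw]), and for finite free products of finite or cyclic groups (Doucha [Do]). Doucha asked whether it is invariant under commensurability and under virtual isomorphism [Do, Question 7.2]. The second relation allows finite kernels as well as finite index.

Luo [Lu, Theorem 2.3] and Xu [Xu, Theorem 7.3] independently proved *ascent*: if $G$ is finitely generated and a finite-index subgroup has STRP, then so does $G$. Hence finitely generated virtually free groups have STRP. To our knowledge, these were the only known examples. Xu records descent as open.

**Obstructions.** STRP fails for $\mathbb Z^d$, $d\ge2$ (Hochman [Ho]). Carrasco-Vargas [CV] showed that it fails for every finitely generated, recursively presented group with a subshift of finite type of nonzero Medvedev degree. He asked whether it fails for every direct product of two infinite finitely generated groups [CV, Question 4.2]. Luo proved that it fails for every recursively presented countable group containing such a product [Lu, Corollary 4.6].

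**Complexity.** In the space $\operatorname{NSub}(F_\omega)$ of normal subgroups of the free group of countable rank, the set
$$\mathsf{STRP}=\{N: F_\omega/N\text{ has STRP}\}$$
is $\mathbf\Pi^0_4$ and $\mathbf\Sigma^0_3$-hard [Lu, Theorem 3.4 and Proposition 3.8]. Its Borel rank is left open there.

### New results

**Theorem A.** *If a countable group has STRP, then so does each of its finite-index subgroups. Consequently, STRP is a commensurability invariant of finitely generated groups.*

**Theorem B.** *There are central extensions $1\to\mathbb Z/2\to\widetilde G_i\to G_i\to1$, $i=1,2$, of finitely generated groups such that $G_1$ and $\widetilde G_2$ have STRP, while $\widetilde G_1$ and $G_2$ do not. In particular, STRP is invariant neither under virtual isomorphism nor under quasi-isometry.*

These two theorems settle both parts of Doucha's question for finitely generated groups.

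**Theorem C.** *For every finitely generated group $L$ there is a $3$-generated solvable group $K$ such that $F_2\times F_2\times K\times L$ has STRP. Hence every countable group embeds in a finitely generated group with STRP, and there are continuum many finitely generated groups with STRP.*

These groups are not virtually free, and they answer the question of Carrasco-Vargas negatively.

**Theorem D.** *The set $\mathsf{STRP}$ is $\mathbf\Pi^0_4$-complete. The same holds for the corresponding subset of $\operatorname{NSub}(F_7)$.*

Theorems B–D rest on the following characterization, whose terminology is recalled in Section 3. For $W\subseteq\omega$, let $\mathcal T(W)$ be the family of sets that are enumeration reducible to $W$ together with their complements. Call $W$ **saturated** if

- **(S1)** every nonempty $\Pi^0_1\langle W\rangle$ class has a member in $\mathcal T(W)$, and
- **(S2)** $\mathcal T(W)$ is closed under the Turing jump.

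Condition (S1) is the $\langle\text{self}\rangle$-PA property of Miller and Soskova; see [GKMS].

**Theorem E.** *Let $K$ be a finitely generated group. Then $F_2\times F_2\times K$ has STRP if and only if the word problem of $K$ is saturated.*

Apart from textbook facts, we use four results without proof: Doucha's criterion (Theorem 2.1), the self-simulation theorem of Barbieri, Sablik and Salo (Theorem 4.1), ascent, and Luo's $\mathbf\Pi^0_4$ upper bound. We do not decide whether a group with STRP must be finitely generated, or whether a recursively presented one must be virtually free.

## 2. Finite-index descent

A group $G$ acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. For finite $A$, a *subshift* is a nonempty closed invariant subset of $A^G$. An *SFT* is a subshift of the form $\bigcap_{g\in G}gC$ with $C$ clopen. A *factor map* is a continuous equivariant surjection. A subshift is *sofic* if it is a factor of an SFT.

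Let $X$ be an SFT and let $O_1,\dots,O_r\subseteq X$ be nonempty and relatively open. The subshifts of $X$ meeting every $O_i$ form a nonempty open set in the space of subshifts, and these sets form a basis. Doucha's definition and criterion can therefore be stated as follows.

A subshift $Z$ is *projectively isolated* if there are an SFT $Y$, a factor map $\phi:Y\to Z$, and nonempty open sets $U_1,\dots,U_r\subseteq Y$ such that every subshift of $Y$ meeting all the $U_i$ is mapped onto $Z$. Equivalently,
$$Z=\bigcup_{i=1}^r\overline{G\phi(y_i)}\qquad\text{for all }y_1\in U_1,\dots,y_r\in U_r.\tag{1}$$
This property passes to subshift factors of $Z$.

**Theorem 2.1** ([Do, Theorem 3.1]). *A countable group $G$ has STRP if and only if, for every $G$-SFT $X$ and all nonempty open $O_1,\dots,O_r\subseteq X$, some projectively isolated subshift of $X$ meets every $O_i$.*

Let $H\le G$ have finite index, and write $G=\bigsqcup_{t\in T}Ht$. The map $x\mapsto\bigl(h\mapsto(x(ht))_{t\in T}\bigr)$ is an $H$-equivariant homeomorphism $A^G\to(A^T)^H$. Through it we regard $G$-subshifts as $H$-subshifts. Every $G$-SFT is an $H$-SFT, since
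$$\bigcap_{g\in G}gC=\bigcap_{h\in H}h\Bigl(\bigcap_{t\in T}tC\Bigr).$$

**Lemma 2.2.** *A projectively isolated $G$-subshift is projectively isolated as an $H$-subshift.*

*Proof.* Let $Z,Y,\phi,U_i$ satisfy (1). Let $N\le H$ be a finite-index normal subgroup of $G$, with transversal $T'$. By (1),
$$Z=\bigcup_{i=1}^r\ \bigcup_{t\in T'}\overline{Nt\phi(y_i)}\qquad\text{for all }y_i\in U_i.\tag{2}$$
Fix one choice of the $y_i$, and let $Z_1,\dots,Z_m$ be the distinct maximal sets in this finite union. Every $N$-orbit closure in $Z$ lies in some $Z_j$. So the $Z_j$ are exactly the maximal $N$-orbit closures in $Z$, and $G$ permutes them because $N$ is normal. Put
$$D_j=\{z\in Z:\overline{Nz}=Z_j\},\qquad O_j=Z\setminus\bigcup_{l\ne j}Z_l .$$
By maximality, the open set $O_j$ contains $D_j$. It misses $D_l$ for $l\ne j$. Since $G$ permutes the sets $D_l$, we get $GD_j\cap O_j=D_j$.

Fix $j$. We claim that $\phi(U_i)\subseteq GD_j$ for some $i$. Otherwise, for each $i$ choose $y_i\in U_i$ with $\phi(y_i)\notin GD_j$. By (2), some $\overline{Nt\phi(y_i)}$ contains a point of $D_j$. It therefore contains $Z_j$, and equals $Z_j$ by maximality. Thus $t\phi(y_i)\in D_j$, a contradiction.

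For this $i$, choose $g\in G$ such that $g\phi(U_i)$ meets $D_j$, and put $V_j=gU_i\cap\phi^{-1}(O_j)$. This set is nonempty and open, and
$$\phi(V_j)\subseteq GD_j\cap O_j=D_j.$$
Hence every closed $H$-invariant subset of $Y$ meeting all the $V_j$ is mapped onto $\bigcup_jZ_j=Z$. Since $Y$ is an $H$-SFT, the lemma follows. ∎

**Proof of Theorem A.** Suppose $G$ has STRP and $H\le G$ has finite index. Let $X=\bigcap_{h\in H}hC\subseteq A^H$ be an SFT, and let $O_1,\dots,O_r\subseteq X$ be nonempty and open.

Let $\rho:A^G\to A^H$ be restriction, and put $X^\uparrow=\bigcap_{g\in G}g\rho^{-1}(C)$. The left cosets of $H$ can be filled independently, so $X^\uparrow$ is a $G$-SFT with $\rho(X^\uparrow)=X$.

By Theorem 2.1, some projectively isolated $G$-subshift $Z\subseteq X^\uparrow$ meets every $\rho^{-1}(O_i)$. By Lemma 2.2, its $H$-factor $\rho(Z)\subseteq X$ is projectively isolated, and it meets every $O_i$. So $H$ has STRP. Together with ascent, this gives commensurability invariance. ∎

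## 3. Enumeration oracles

Finite objects are coded by natural numbers, and sets are identified with their characteristic functions. We write $\xi'$ for the Turing jump of $\xi$, and $\oplus$ for the effective disjoint union.

An *enumeration operator* is a computably enumerable (c.e.) set $\Gamma$ of pairs $(n,D)$ with $D$ finite. It acts by
$$\Gamma(W)=\{n:(n,D)\in\Gamma\text{ for some }D\subseteq W\}.$$
We write $V\le_eW$ if $V=\Gamma(W)$ for some $\Gamma$.

For $\xi\in2^\omega$ let $\operatorname{gr}\xi=\{(k,\xi(k)):k\in\omega\}$. Then $V$ is c.e. in $\xi$ if and only if $V\le_e\operatorname{gr}\xi$. Likewise, $\eta\le_T\xi$ if and only if $\operatorname{gr}\eta\le_e\operatorname{gr}\xi$. The family
$$\mathcal T(W)=\{\xi:\operatorname{gr}\xi\le_eW\}$$
contains the computable sets and is closed under finite joins and Turing reducibility.

An *effective space* is a product of a computable sequence of nonempty finite sets. Its points are coded by elements of $2^\omega$ in the usual way. The *language* $\mathcal L(Z)$ of a closed subset $Z$ is the set of clopen sets meeting $Z$.

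If $\Gamma$ outputs clopen subsets of an effective space, let $P_\Gamma(W)$ be the complement of $\bigcup\Gamma(W)$. Such a set is a *$\Pi^0_1\langle W\rangle$ class*. It shrinks as $W$ grows. Taking $W=\varnothing$ or $W=\operatorname{gr}\xi$ gives the ordinary $\Pi^0_1$ and $\Pi^0_1(\xi)$ classes. We use two facts.

- **(F1)** The $\Pi^0_1\langle W\rangle$ classes are closed under finite intersections. They include the $\Pi^0_1(\xi)$ classes for all $\xi\in\mathcal T(W)$.
- **(F2)** If $P=P_\Gamma(W)$ and $(Q_n)$ is a uniformly $\Pi^0_1$ sequence of classes, then $\{n:P\cap Q_n=\varnothing\}\le_eW$.

The first is immediate. For the second, compactness shows that $P\cap Q_n=\varnothing$ if and only if $P_\Gamma(D)\cap Q_n=\varnothing$ for some finite $D\subseteq W$. This last relation is c.e. in $(n,D)$.

Saturation depends only on the $\equiv_e$-class of $W$. The $\equiv_e$-class of the word problem $\operatorname{WP}(K)$ does not depend on the finite generating set of $K$. The relevance of this class to SFTs on groups was pointed out by Jeandel [Je].

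## 4. Simulation with the word problem as an oracle

In Sections 4 and 5 we fix the following notation. The group $F$ is free on a finite set $S$, the subgroup $W\le F$ is normal, and $K=F/W$. Thus $W=\operatorname{WP}(K)$. Put
$$\Lambda=F_2\times F_2,\qquad \widehat G=\Lambda\times F,\qquad G=\Lambda\times K.$$

If $\Omega$ is an effective space, so is $\Omega^{\widehat G}$, and $\widehat G$ acts on it computably. We identify $\Omega^G$ with the set of points of $\Omega^{\widehat G}$ fixed by $W$. This set is a $\Pi^0_1\langle W\rangle$ class, and hence so is every $G$-SFT. By the Curtis–Hedlund–Lyndon theorem, a factor map between $G$-subshifts extends to a computable equivariant map between the full shifts over $\widehat G$.

**Theorem 4.1** (special case of [BSS, Theorem 1.2]). *Every $\Lambda$-subshift that is a $\Pi^0_1$ class is sofic.*

We need a version for $G$ in which the forbidden patterns may depend on the word problem.

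**Proposition 4.2.** *Let $\Omega$ be an effective space and let $X\subseteq\Omega^G$ be a nonempty invariant $\Pi^0_1\langle W\rangle$ class. There are a $G$-SFT $Y\subseteq B^G$ and a computable map $B^{\widehat G}\to\Omega^{\widehat G}$ that restricts to a factor map $Y\to X$. In particular, $X$ is sofic if $\Omega$ is finite.*

Step 1 of the proof makes the group supply its own oracle. Step 2 is a form of Seward's theorem [Se], and Steps 2 and 3 follow ideas of [BSS].

*Proof.* It suffices to find a sofic $Y$, since we can then compose with an SFT cover.

**Step 1: removing the oracle.** Write $X=P_\Gamma(W)$, and put $\Omega_1=\Omega\times\{0,1,2\}^F$. A point of $\Omega_1^{\widehat G}$ is a pair $(x,c)$, where $x\in\Omega^{\widehat G}$ and $c=(c_w)_{w\in F}$ is a family of colourings $c_w:\widehat G\to\{0,1,2\}$. Define
$$M(c)=\{w\in F:c_w(1)=c_w(w)\},$$
$$E=\{(x,c): gx\in P_\Gamma(M(gc))\text{ for all }g\in\widehat G\}.$$
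For finite $D$, the condition $D\subseteq M(c)$ is clopen, uniformly in $D$. So $E$ is an invariant $\Pi^0_1$ class, defined without an oracle.

Let $E^W=E\cap\Omega_1^G$. We claim that the first projection maps $E^W$ onto $X$.

If $(x,c)\in E^W$, then $M(c)\supseteq W$, so $x\in P_\Gamma(M(c))\subseteq X$.

Conversely, for $w\notin W$ the permutation $g\mapsto gw$ of $G$ has no fixed point. So there is $c_w:G\to\{0,1,2\}$ with $c_w(g)\ne c_w(gw)$ for all $g$. For $w\in W$ take $c_w=0$. Then $M(gc)=W$ for all $g$. Since $X$ is invariant, $(x,c)\in E^W$ for every $x\in X$.

**Step 2: a computable $\Lambda$-equivariant surjection $\pi:B^\Lambda\to\Omega_1^{\widehat G}$ with $B$ finite.** Let $a,b$ freely generate the first factor of $\Lambda$, and put
$$B=\{0,1\}\times\{a^{\pm1}\}\times\{b^{\pm1}\}.$$
For $y=(u,v_1,v_2)\in B^\Lambda$, let $\alpha_j(\lambda)=\lambda v_j(\lambda)$, and define $\pi_0(y)\in(2^\omega)^\Lambda$ by
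$$\pi_0(y)(\lambda)(n)=u\bigl(\alpha_2^n(\alpha_1(\lambda))\bigr).$$
The map $\pi_0$ is computable and $\Lambda$-equivariant.

To see that it is onto, choose $v_1,v_2$ so that multiplying the first coordinate of $\lambda$ by $v_j(\lambda)$ never causes cancellation. Then $\alpha_1$ and $\alpha_2$ are injective with disjoint images. So $(\lambda,n)\mapsto\alpha_2^n(\alpha_1(\lambda))$ is injective, and $u$ can be chosen to give any prescribed value of $\pi_0(y)$.

Now apply a computable surjection $2^\omega\to\Omega_1^F$ at each $\lambda$. Since $(\Omega_1^F)^\Lambda=\Omega_1^{\widehat G}$, this gives $\pi$.

**Step 3: gluing the cosets of $\Lambda$.** Let
$$R=\bigl\{(y,(y_s)_{s\in S})\in(B\times B^S)^\Lambda:\ \pi(y)\in E,\ \ \pi(y_s)=s^{-1}\pi(y)\text{ for all }s\in S\bigr\}.$$
This is a nonempty $\Pi^0_1$ class. It is $\Lambda$-invariant because $F$ commutes with $\Lambda$. By Theorem 4.1, there is a factor map $\psi:\widetilde R\to R$ from a $\Lambda$-SFT.

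For a configuration $y$ on $G$ and $k\in K$, write $y^k(\lambda)=y(\lambda,k)$. Put
$$Y=\{y\in B^G:(y^k,(y^{ks})_{s\in S})\in R\text{ for all }k\in K\},\qquad \Phi(y)=\pi(y^1).$$
The formula for $\Phi$ defines a computable map on all of $B^{\widehat G}$.

For $y\in Y$, the identity $\pi(y^{kf})=f^{-1}\pi(y^k)$ holds for all $k\in K$ and $f\in S$. It therefore holds for all $f\in F$. Taking $f\in W$ shows that $\Phi(y)\in E^W$. The same identity gives
$$\Phi(ky)=\pi(y^{k^{-1}})=k\Phi(y)\qquad(k\in K).$$
So $\Phi:Y\to E^W$ is $G$-equivariant.

It is onto. Given $e\in E^W$, the point $k^{-1}e$ is well defined for each $k\in K$. Any choice of $y^k\in\pi^{-1}(k^{-1}e)$ gives $y\in Y$ with $\Phi(y)=e$.

Finally, $Y$ is the projection of the set of pairs $(y,z)$ of configurations on $G$ satisfying
$$z^k\in\widetilde R,\qquad\psi(z^k)=(y^k,(y^{ks})_{s\in S})\qquad\text{for all }k\in K.$$
These conditions are given by finitely many local rules on $G$, so $Y$ is sofic. Composing $\Phi$ with the projection of Step 1 completes the proof. ∎

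## 5. Proof of Theorem E

### Saturation implies STRP

Suppose $W$ is saturated. Let $X\subseteq A^G$ be an SFT, and let $O_1,\dots,O_r\subseteq X$ be nonempty open sets, which we may take to be clopen. Each $O_i$ is a $\Pi^0_1\langle W\rangle$ class. By (S1), it contains a point $x_i\in\mathcal T(W)$. Put
$$\xi=x_1\oplus\dots\oplus x_r,\qquad Z=\bigcup_{i=1}^r\overline{Gx_i}\subseteq X.$$
The language of $Z$ is c.e. in $\xi$, so $Z$ is a $\Pi^0_1(\xi')$ class. By (S2), $\xi'\in\mathcal T(W)$.

Add a layer of markers, each of which determines the whole configuration:
$$Z^*=\bigl\{(z,m)\in Z\times\{0,\dots,r\}^G:\ \text{if }m(g)=i\ge1,\text{ then }z=gx_i\bigr\}.$$
This is a subshift. It is the intersection of $(A\times\{0,\dots,r\})^G$ with a $\Pi^0_1(\xi')$ class, so it is a $\Pi^0_1\langle W\rangle$ class by (F1). By Proposition 4.2, it is a factor of an SFT $Y$.

Let $\phi:Y\to Z$ be this factor map followed by the first projection. It is onto, because $m=0$ is always allowed. Let $U_i\subseteq Y$ be the preimage of $\{(z,m):m(1)=i\}$. This set is open. It is nonempty, because $x_i$ with a single marker $i$ at the identity belongs to $Z^*$. Moreover, $\phi(U_i)=\{x_i\}$.

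Thus (1) holds, and $Z$ is projectively isolated. It meets every $O_i$, so $G$ has STRP by Theorem 2.1.

### STRP implies saturation

The first part of the next proof is the argument of [CV, Proposition 3.1], run with an enumeration oracle.

**Lemma 5.1.** *Suppose $G$ has STRP. Every nonempty invariant $\Pi^0_1\langle W\rangle$ class $X\subseteq\Omega^G$ contains a nonempty finite union of orbit closures $Z$ with $\mathcal L(Z)\in\mathcal T(W)$.*

*Proof.* First let $Z_0\subseteq A^G$ be projectively isolated, as witnessed by $Y,\phi,U_1,\dots,U_r$. After shrinking the $U_i$, we may assume that they are clopen in $Y$. Extend $\phi$ to a computable equivariant map between full shifts over $\widehat G$. For clopen $C\subseteq A^{\widehat G}$, put
$$Y_C=Y\setminus\bigcup_{g\in\widehat G}g\phi^{-1}(C).$$
If $C$ misses $Z_0$, then $Y_C=Y$. If $C$ meets $Z_0$, then $Y_C$ is a closed invariant set that is not mapped onto $Z_0$, so it misses some $U_i$. Hence
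$$C\in\mathcal L(Z_0)\iff Y_C\cap U_i=\varnothing\text{ for some }i,$$
$$C\notin\mathcal L(Z_0)\iff Y\cap\phi^{-1}(C)=\varnothing .$$
By (F2), both conditions are enumeration reducible to $W$. So $\mathcal L(Z_0)\in\mathcal T(W)$.

Now let $X$ be as in the statement. Proposition 4.2 gives an SFT and a computable factor map $\Phi$ from it onto $X$. By Theorem 2.1, this SFT contains a projectively isolated subshift $Z_0$. Put $Z=\Phi(Z_0)$. By (1), $Z$ is a finite union of orbit closures. Since $C\in\mathcal L(Z)$ if and only if $\Phi^{-1}(C)\in\mathcal L(Z_0)$, its language belongs to $\mathcal T(W)$. ∎

Assume that $G$ has STRP.

**Proof of (S1).** Let $P\subseteq\Omega$ be a nonempty $\Pi^0_1\langle W\rangle$ class. Apply Lemma 5.1 to the set of constant configurations with value in $P$. The language of the resulting $Z$ computes a point of $Z$, one coordinate at a time. So it computes a member of $P$.

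**Proof of (S2).** We code the jump into orbit closures, in the spirit of Day [Da]. Let $\xi\in\mathcal T(W)$. Let $h(e)\in\{1,2,\dots,\infty\}$ be the running time of machine $e$ on input $e$ with oracle $\xi$.

Call $i$ a *change* of a sequence $u$ if $u(i)\ne u(i+1)$. Let $X_e$ be the set of $u\in\{0,\dots,e+1\}^{\mathbb Z}$ such that

1. any two distinct changes of $u$ are at distance at least $h(e)$;
2. if $h(e)<\infty$, every interval of length $(e+2)h(e)$ contains all $e+2$ symbols.

These subshifts are uniformly $\Pi^0_1(\xi)$. They are nonempty: take $u(i)=\lfloor i/h(e)\rfloor\bmod(e+2)$ if $h(e)<\infty$, and a constant sequence otherwise. If $e\in\xi'$, every point of $X_e$ uses all $e+2$ symbols. If $e\notin\xi'$, every point has at most one change and uses at most two symbols.

Fix an epimorphism $\chi:G\to\mathbb Z$ that factors through $\Lambda$. Put
$$\Omega=\prod_e\{0,\dots,e+1\},\qquad X=\Bigl\{u\circ\chi:u\in\prod_eX_e\Bigr\}\subseteq\Omega^G.$$
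This is a nonempty invariant $\Pi^0_1(\xi)$ class. By (F1) and Lemma 5.1, it contains a union $Z$ of $r\ge1$ orbit closures with $\mathcal L(Z)\in\mathcal T(W)$.

The language of $Z$ computes the number of symbols occurring in the $e$-th layer of $Z$. This number is $e+2$ if $e\in\xi'$, and at most $2r$ otherwise. So $\mathcal L(Z)$ decides whether $e\in\xi'$ for all $e\ge2r$. Thus $\xi'\in\mathcal T(W)$, and Theorem E is proved. ∎

## 6. A continuous family of oracles

Fix $\beta\in2^\omega$, with iterated jumps $\beta^{(m)}$, and a computable pairing bijection $\langle\cdot,\cdot\rangle$. Given $p\in2^{\omega\times\omega}$, call $c\in\omega$ *active* if $p(c,t)=1$ for infinitely many $t$. Put
$$I(p)=\{m:\langle m,n\rangle\text{ is active for some }n\}.$$
Let $\mathcal I(p)$ consist of the computable sets and the sets computable from $\beta^{(m)}$ for some $m\in I(p)$.

**Proposition 6.1.** *There is a continuous map $p\mapsto W_p$ from $2^{\omega\times\omega}$ to $2^\omega$ such that $\mathcal T(W_p)=\mathcal I(p)$, and such that $W_p$ is saturated if and only if $I(p)$ is infinite.*

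Coding sets into columns while forcing with positive information is the method behind Miller and Soskova's $\langle\text{self}\rangle$-PA sets. Here the construction must also depend continuously on $p$.

*Proof.* We build $W_p$ as a set of quadruples $(t,c,k,i)\in\omega^3\times\{0,1\}$. We call $t$ the *time* and $c$ the *column*. For $c=\langle m,n\rangle$ put $\beta_c=\beta^{(m)}$. The quadruple is *true* if $\beta_c(k)=i$, and *false* otherwise.

Let $\nu_s(c)=|\{t\le s:p(c,t)=1\}|$. A quadruple in column $c$ is *$e$-permitted at stage $s$* if its time is at least $s$ and one of the following holds:

- $c\ge e$;
- $c<e$, the quadruple is true, and $\nu_s(c)\ge e$.

Let $\mathcal D_0,\mathcal D_1,\dots$ list all c.e. families of finite sets of quadruples.

**Construction.** Start with the empty set. At stage $s$ do the following.

1. For each $c\le s$ with $p(c,s)=1$, add $(s,c,k,\beta_c(k))$ for all $k\le s$.
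2. Consider in turn each $e\le s$ that has not yet acted. Suppose there is $D\in\mathcal D_e$ each of whose elements is already present or $e$-permitted at stage $s$. Then add the elements of the least such $D$, and say that $e$ *acts*.

Let $W_p$ be the set of all quadruples ever added. The construction is not required to be computable.

A quadruple with time $t$ can be added only at a stage $s\le t$. Those stages read only the values $p(c,t')$ with $c,t'\le t$. Hence $p\mapsto W_p$ is continuous.

**Claim 1.** *Each column of $W_p$ contains only finitely many false quadruples, and each inactive column is finite.*

A false quadruple can be added to column $c$ only by the action of some $e\le c$, and each $e$ acts at most once. If $c$ is inactive, step 1 adds to it only finitely often. Step 2 adds to it only through the finitely many $e\le\max(c,\sup_s\nu_s(c))$. This proves Claim 1.

**Claim 2.** *If $W_p$ includes no member of $\mathcal D_e$, then some set $V\supseteq W_p$ with $V\in\mathcal I(p)$ includes no member of $\mathcal D_e$.*

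By hypothesis, $e$ never acts. Using Claim 1, choose $s\ge e$ so large that

- $\nu_s(c)\ge e$ for every active $c<e$, and
- every quadruple of $W_p$ in a column $c<e$ that is false, or whose column is inactive, was added before stage $s$.

Let $Q$ be the set of quadruples with time at least $s$ that either lie in a column $c\ge e$, or are true and lie in an active column $c<e$. Let $V$ be the union of $Q$ and the finite set of quadruples added before stage $s$.

Every quadruple added at stage $s$ or later lies in $Q$, so $W_p\subseteq V$. The set $V$ is computable from the finitely many $\beta_c$ with $c<e$ active, so $V\in\mathcal I(p)$. Every element of $Q$ is $e$-permitted at stage $s$. If $V$ included a member of $\mathcal D_e$, then $e$ would act at that stage. This proves Claim 2.

**Computation of $\mathcal T(W_p)$.** Let $c$ be active. Remove the finitely many false quadruples from column $c$ of $W_p$, and project the rest to $(k,i)$. By step 1, the result is $\operatorname{gr}\beta_c$. So $\mathcal I(p)\subseteq\mathcal T(W_p)$.

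Conversely, let $\operatorname{gr}\xi=\Gamma(W_p)$. We may assume that $\Gamma$ outputs only elements of $\omega\times\{0,1\}$. Apply Claim 2 to the c.e. family
$$\{D:\ \Gamma(D)\text{ contains both }(k,0)\text{ and }(k,1)\text{ for some }k\}.$$
We obtain $V\supseteq W_p$ in $\mathcal I(p)$ such that $\Gamma(V)$ is single-valued. Since $\Gamma(V)$ contains $\operatorname{gr}\xi$, it equals $\operatorname{gr}\xi$. Hence $\xi\le_TV$ and $\xi\in\mathcal I(p)$.

**Saturation.** If $I(p)$ is finite, then $\mathcal I(p)$ has a greatest Turing degree, so (S2) fails.

If $I(p)$ is infinite, then $\mathcal I(p)$ consists of the sets arithmetical in $\beta$, so (S2) holds. For (S1), let $P_\Gamma(W_p)$ be nonempty. Apply Claim 2 to the c.e. family $\{D:P_\Gamma(D)=\varnothing\}$. For the resulting $V$, compactness gives
$$\varnothing\ne P_\Gamma(V)\subseteq P_\Gamma(W_p).$$
The set $P_\Gamma(V)$ is a $\Pi^0_1(V)$ class, so its lexicographically least member is computable from $V'$. Since $V'\in\mathcal I(p)=\mathcal T(W_p)$, condition (S1) holds. ∎

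## 7. The groups

We realize oracles as word problems of central quotients of one solvable group, following P. Hall [Ha].

Let $\mathcal H\le \mathrm{GL}_3(\mathbb Z[T^{\pm1}])$ be generated by
$$d=\operatorname{diag}(1,T,1),\qquad u=I+E_{12},\qquad v=I+E_{23}.$$
Its elements are upper triangular, with first and last diagonal entries equal to $1$. So $\mathcal H$ is solvable, and the elements
$$z_n=[u,d^nvd^{-n}]=I+T^nE_{13}\qquad(n\in\omega)$$
form a basis of a central free abelian subgroup. For $V\subseteq\omega$ put
$$C_V=\langle z_n:n\in V\rangle,\qquad K_V=\mathcal H/C_V.$$

**Lemma 7.1.**

(a) *$\operatorname{WP}(K_V)\equiv_eV$, and the map $V\mapsto \operatorname{WP}(K_V)\in\operatorname{NSub}(F_3)$ is continuous.*

(b) *For all $V\subseteq\omega$ and $\xi\in2^\omega$ there is a central extension $1\to\mathbb Z/2\to\widetilde K\to K\to1$ of $3$-generated groups with*
$$\operatorname{WP}(K)\equiv_eV,\qquad\operatorname{WP}(\widetilde K)\equiv_eV\oplus\operatorname{gr}\xi.$$

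*Proof.* (a) Given a word, compute its matrix. The word is trivial in $K_V$ exactly when this matrix is $I+qE_{13}$ for some $q\in\mathbb Z[T]$ all of whose exponents lie in $V$. This gives continuity and $\operatorname{WP}(K_V)\le_eV$. Conversely, $n\in V$ if and only if $z_n=1$ in $K_V$.

(b) Put $V^+=\{2n:n\in V\}\cup\{2n+1:n\in\omega\}$, so that $V^+\equiv_eV$. Define an epimorphism $\theta:C_{V^+}\to\mathbb Z/2$ by
$$\theta(z_{2n})=0\quad(n\in V),\qquad\theta(z_{4n+1})=\xi(n),\qquad\theta(z_{4n+3})=1-\xi(n).$$
Let $K=K_{V^+}$ and $\widetilde K=\mathcal H/\ker\theta$. The kernel of $\widetilde K\to K$ is central of order two.

A word is trivial in $\widetilde K$ exactly when its matrix lies in $C_{V^+}$ and has $\theta$-value $0$. This is certified by finitely many elements of $V$ and of $\operatorname{gr}\xi$.

Conversely, in $\widetilde K$ the equations $z_{2n}=1$, $z_{4n+1}=1$ and $z_{4n+3}=1$ are equivalent to $n\in V$, $\xi(n)=0$ and $\xi(n)=1$, respectively. ∎

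**Proof of Theorem C.** Apply Proposition 6.1 with $\beta=\operatorname{WP}(L)$ and $p$ identically $1$. The set $W=W_p$ is saturated, and $\operatorname{WP}(L)\le_eW$. Hence
$$\operatorname{WP}(K_W\times L)\equiv_eW\oplus\operatorname{WP}(L)\equiv_eW.$$
By Theorem E, the group $F_2\times F_2\times K_W\times L$ has STRP.

Every countable group embeds in a finitely generated group, which gives the embedding statement. There are continuum many finitely generated groups, and each countable group contains only countably many of them. This gives the count. ∎

These examples have infinitely generated centre. This does not conflict with the obstruction from large centres in [Do], which applies only to groups that are not finitely generated.

**Proof of Theorem D.** Sending all but seven generators to the identity gives a continuous map $\operatorname{NSub}(F_7)\to\operatorname{NSub}(F_\omega)$ that preserves the quotient group. In view of Luo's upper bound, it suffices to prove hardness in $\operatorname{NSub}(F_7)$.

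Let $P$ be a $\mathbf\Pi^0_4$ subset of a zero-dimensional Polish space. Write $P=\bigcap_mS_m$, where $S_0\supseteq S_1\supseteq\cdots$ are $\mathbf\Sigma^0_3$ sets. The set
$$\{q\in2^{\omega\times\omega}:\text{for some }n,\ q(n,t)=1\text{ for infinitely many }t\}$$
is $\mathbf\Sigma^0_3$-complete [Ke, §23.A]. Choose continuous reductions $f_m$ of $S_m$ to it, and define
$$p_x(\langle m,n\rangle,t)=f_m(x)(n,t).$$
Then $I(p_x)=\{m:x\in S_m\}$, which is infinite if and only if $x\in P$.

Take $\beta=\varnothing$ in Proposition 6.1. By that proposition and Lemma 7.1(a), the map
$$x\longmapsto F_2\times F_2\times K_{W_{p_x}},$$
with the seven given generators, is continuous into $\operatorname{NSub}(F_7)$. By Theorem E and Proposition 6.1, this group has STRP if and only if $x\in P$. ∎

**Proof of Theorem B.** Take the direct product of the extensions in Lemma 7.1(b) with $F_2\times F_2$. By Theorem E, it suffices to find two pairs $(V,\xi)$:

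1. one with $V$ saturated and $V\oplus\operatorname{gr}\xi$ not saturated;
2. one with $V\oplus\operatorname{gr}\xi$ saturated and $V$ not saturated.

Fix a saturated set $W$.

*The first pair.* Let $V=W$, and let $\xi$ be the characteristic function of $W$. Then $V\oplus\operatorname{gr}\xi\equiv_e\operatorname{gr}\xi$. The family $\mathcal T(\operatorname{gr}\xi)$ consists of the sets computable from $\xi$, so it violates (S2).

*The second pair.* Let $(\Gamma_e)$ be an effective list of the enumeration operators. Say that a finite binary string $\tau$ *defeats* $e$ if
$$\Gamma_e(\tau0^\infty)\cap\varnothing'\ne\varnothing\qquad\text{or}\qquad\Gamma_e(\tau1^\infty)\cap\varnothing'=\varnothing .$$
In either case, $\Gamma_e(V)\ne\omega\setminus\varnothing'$ for every $V$ extending $\tau$. In the first case this holds because $\Gamma_e(V)$ meets $\varnothing'$. In the second, $\Gamma_e(V)$ lies in a c.e. subset of $\omega\setminus\varnothing'$, and such a subset is proper.

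For every $\tau$, the string $\tau1^l$ defeats $e$ for all large $l$. Indeed, if $\Gamma_e(\tau1^\infty)$ meets $\varnothing'$, then a finite part of $\tau1^\infty$ already witnesses this.

Define $l_e$ recursively as the least number such that $\tau1^{l_e}$ defeats $e$ for every $\tau$ of length $l_0+\dots+l_{e-1}+e$. The sequence $(l_e)$ is computable from $\varnothing'$. Put
$$V=1^{l_0}\,W(0)\,1^{l_1}\,W(1)\,1^{l_2}\,W(2)\cdots,$$
and let $\xi$ be the characteristic function of the set of positions occupied by the bits $W(e)$.

Each $e$ is defeated by an initial segment of $V$. So $\varnothing'\notin\mathcal T(V)$, and $V$ violates (S2).

On the other hand, $\xi\le_T\varnothing'$, so $\xi\in\mathcal T(W)$ by (S2) for $W$. Therefore
$$V\oplus\operatorname{gr}\xi\equiv_eW\oplus\operatorname{gr}\xi\equiv_eW,$$
and $V\oplus\operatorname{gr}\xi$ is saturated. ∎
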